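# A short proof of non-vanishing for adjoint classes with big boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of the non-vanishing theorem of Birkar–Cascini–Hacon–McKernan and Păun. It uses no minimal model program, no finite generation and no extension theorem for pluricanonical forms. Sections are lifted by Kawamata–Viehweg vanishing alone, as in Shokurov's proof for nef divisors.

## 1. Introduction

We work over $\mathbb C$. Local potentials $\varphi_T$ of closed positive $(1,1)$-currents $T$ are normalised so that the divisor of a holomorphic function $f$ has potential $\log|f|^2$. For $\varepsilon_0>0$, the following is the main theorem of [Pă, Theorem 0.1].

**Theorem 1.** *Let $X$ be a projective manifold and $\theta\in \mathrm{NS}_{\mathbb R}(X)$. Suppose that $c_1(K_X)+\theta$ contains a closed positive current $T$, that $\theta$ contains a Kähler current $\Omega$, and that $e^{(1+\varepsilon_0)(\varphi_T-\varphi_\Omega)}$ is locally integrable for some $\varepsilon_0\ge 0$. Then $c_1(K_X)+\theta$ contains an effective $\mathbb R$-divisor.*

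In §5 we deduce it, by a routine translation, from the following algebraic form.

**Theorem 2.** *Let $X$ be a smooth projective variety, $A$ an ample $\mathbb R$-divisor, and $\Delta,N$ effective $\mathbb R$-divisors. Suppose that $(X,\Delta-N)$ is sub-klt and that $K_X+A+\Delta-N$ is pseudoeffective. Then $K_X+A+\Delta$ is $\mathbb R$-linearly equivalent to an effective $\mathbb R$-divisor.*

### Previous proofs

Shokurov [Sh1] proved non-vanishing for nef divisors. For pseudoeffective divisors I know three approaches.

* Birkar, Cascini, Hacon and McKernan [BCHM, Theorem D] prove it inside an induction that also establishes flips, special termination and finiteness of models.
* Păun [Pă], building on ideas of Siu [Si2], avoids the minimal model program. The version in Birkar–Păun [BP, §3] is the simplest earlier proof I know. It restricts to a log canonical place $S$, applies the theorem on $S$, and lifts the result by a quantitative form of Siu's iteration for the invariance of plurigenera. The length of the iteration has to be balanced against the errors of a Diophantine approximation.
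* Lazić [La] and Cascini–Lazić [CL] give algebraic proofs without the minimal model program. They use the Hacon–McKernan lifting theorem, which is proved by the same kind of iteration. They also use Nakayama's $\sigma$-decomposition and finite generation in lower dimension.

The recent preprint [OAI] on abundance uses [BCHM], so it does not give an independent proof.

### What is new

The contribution is the proof. The statements are known, except that Theorem 1 allows $\varepsilon_0=0$. That case is suggested in the introduction of [Pă], and it follows from a simple perturbation.

The extension theorem enters [Pă] and [BP] because induction produces a section on $S$ that need not lie in the multiplier ideal required by a vanishing theorem. We never apply the theorem on a subvariety. We descend along a chain of divisors using only boundaries that come from $X$, and we carry along a lifting property, (S3) below. Each step down costs one application of Kawamata–Viehweg vanishing.

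At a stage $Z$ of minimal dimension, no suitable divisor from $X$ can be very singular at a general point of $Z$. This bounds certain Hilbert polynomials. The bound forces the divisors approximating the adjoint class to have, on $Z$, boundedly many components up to a negligible error. Rounding their coefficients gives a section that lifts.

Thus the main technical part of the earlier proofs disappears. We also need no numerical dimension, Zariski decomposition, tie-breaking, or separation of boundary components. Theorem 2 is proved from the textbook facts listed in §2.

Several ideas are borrowed. Creating a singular point and comparing Euler characteristics come from [Sh1]. Property (S3) is a relative of Shokurov's saturation, which he also combined with Diophantine approximation [Sh2]. The threshold in Step 1 is a form of Păun's relative critical exponent. Cutting down with divisors from the ambient variety is in the spirit of Angehrn–Siu [AS]. Steps 2 and 3 play the role of the dichotomies of Nakayama [Na] and Siu [Si2]. The vector $\nu$ in §3 is the flag valuation used for Okounkov bodies [LM].

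## 2. Preliminaries

In §§2–4, varieties are smooth, projective and irreducible, and *divisor* means $\mathbb R$-divisor. We write $[\Phi]$ for the numerical class of $\Phi$ and $\{\Phi\}=\Phi-\lfloor\Phi\rfloor$ for its fractional part.

The *crepant pullback* of a divisor $\Phi$ on $Z$ under a birational morphism $\mu:W\to Z$ is $\mu^*\Phi-K_{W/Z}$. We call $\Phi$ *klt* if all its crepant pullbacks have coefficients $<1$. It suffices to check one log resolution. **We do not require $\Phi$ to be effective.**

Besides resolution of singularities and Riemann–Roch, we use the following facts. See [Laz], especially Chapters 1 and 9.

**(F1)** The klt property is preserved by decreasing the divisor, by convex combinations, by adding a small multiple of a fixed divisor, and by adding one half of a general member of a base point free linear system. An effective divisor with multiplicity $<1$ at every point is klt.

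**(F2)** Let $\Psi$ be the crepant pullback of $\Phi$ to a log resolution $\mu:W\to Z$, and put $\mathcal J(\Phi)=\mu_*\mathcal O_W(-\lfloor\Psi\rfloor)$. This is a subsheaf of $\mathcal O_Z(-\lfloor\Phi\rfloor)$, equal to it outside codimension two. Its nonzero global sections are the rational functions $g$ such that $\Phi-\operatorname{div}g$ is klt. For integral $P$ we have $\mathcal J(\Phi-P)=\mathcal J(\Phi)\otimes\mathcal O_Z(P)$.

**(F3)** (Kawamata–Viehweg, Nadel.) In this notation, if $-(K_Z+\Phi)$ is ample, then
$$H^i(W,\mathcal O_W(-\lfloor\Psi\rfloor))=H^i(Z,\mathcal J(\Phi))=0\qquad(i>0).$$
This reduces to the usual statement for effective $\mathbb Q$-divisors by raising the coefficients of $\Phi$ slightly and twisting by an integral divisor.

**(F4)** Let $d=\dim Z>0$ and let $H$ be very ample. For $E=\sum e_PP$, with the $P$ distinct primes, put $\|E\|=\sum|e_P|\,P\cdot H^{d-1}$. For any norm on $N^1(Z)_{\mathbb R}$, the norm of $[E]$ is at most a constant times $\|E\|$. If $E\ge0$, its multiplicity at any point is at most $\|E\|$.

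We need three elementary lemmas.

**Lemma 3.** *If $\Phi$ is klt, there is $\eta>0$ such that $\Phi+E$ is klt for every divisor $E$ with $\|E\|<\eta$.*

*Proof.* Choose $\eta\in(0,1)$ with $\Phi/(1-\eta)$ klt. We may assume $E\geq 0$. Then $E/\eta$ is klt by (F4) and (F1), and $\Phi+E$ is a convex combination of these two divisors. ∎

**Lemma 4.** *Let $S\subset Y$ be a smooth prime divisor that is not a component of the divisor $\Phi$. Suppose that $-(K_Y+S+\Phi)$ is ample and $\Phi|_S$ is klt. Then there is a rational function $g$ on $Y$ with $g|_S=1$ such that $\beta S+\Phi-\operatorname{div}g$ is klt for all $\beta<1$.*

*Proof.* On a log resolution $\mu:W\to Y$, write the crepant pullback of $S+\Phi$ as $S'+\Psi$, where $S'$ is the strict transform of $S$. By adjunction, $\Psi|_{S'}$ is the crepant pullback of $\Phi|_S$. So $M=-\lfloor\Psi\rfloor$ restricts to an effective divisor on $S'$.

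By (F3), $H^1(W,\mathcal O_W(M-S'))=0$. Hence the function $1$ on $S'$ lifts to a rational function $g\in H^0(W,\mathcal O_W(M))$. The crepant pullback of $\beta S+\Phi-\operatorname{div}g$ is
$$S'+\Psi-(1-\beta)\mu^*S-\operatorname{div}g\ \le\ \beta S'+\{\Psi\}.$$
The right side has simple normal crossing (snc) support and coefficients $<1$, so it is klt. ∎

**Lemma 5** (cf. [BCHM, Lemma 3.7.7]). *Let $y\in\mathbb R^p$ and $a,\delta>0$. Then $y$ is a nonnegative linear combination of vectors $n\in\mathbb Z^p$, each satisfying $|n-ty|<\delta$ for some real $t>a$.*

*Proof.* Let $\mathcal E$ be the set of vectors $n-ty$ of norm $<\delta$, with $n\in\mathbb Z^p$ and $t>a$. By Dirichlet's theorem there are $n_i\in\mathbb Z^p$ and $t_i\to\infty$ with $n_i-t_iy\to0$. So $\mathcal E$ is nonempty. If $e=n-ty\in\mathcal E$, then $-e=\lim\big((n_i-n)-(t_i-t)y\big)$ lies in the closure of $\mathcal E$.

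The closed convex hull of $\mathcal E$ is therefore symmetric about $0$. So $0$ lies in its relative interior, and hence in the convex hull of $\mathcal E$ itself. A convex relation $\sum\lambda_j(n_j-t_jy)=0$ gives $y=\sum\lambda_jn_j/\sum\lambda_jt_j$. ∎

## 3. Chains and stages

Assume the hypotheses of Theorem 2. Since $K_X+A+\Delta-N$ is pseudoeffective, we can fix divisors
$$D_k\ge N\ge0\qquad\text{with}\qquad [D_k]\to[K_X+A+\Delta].$$

### Chains

A *chain* is a sequence of varieties $X=Z_0,Z_1,\dots,Z_s=Z$ in which each $Z_{i+1}$ either comes with a birational morphism to $Z_i$ or is a smooth prime divisor on $Z_i$.

A divisor $\Gamma$ on $X$ has a *trace* $\Gamma_Z$ on $Z$, defined step by step. At a birational step, pull back. At a divisorial step, record the coefficient of $Z_{i+1}$, delete that component, and restrict the rest to $Z_{i+1}$. The recorded coefficients form a vector $\nu(\Gamma)\in\mathbb R^r$, where $r=\dim X-\dim Z$. The *weight* of $\Gamma$ is
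$$w(\Gamma)=([\Gamma],\nu(\Gamma))\in V:=N^1(X)_{\mathbb R}\times\mathbb R^r .$$
We fix a norm on $V$. Traces and weights have the following properties.

**(T1)** Both are linear in $\Gamma$. The trace preserves effectivity and integrality. There is a linear map $V\to N^1(Z)_{\mathbb R}$, written $v\mapsto v_Z$, with $[\Gamma_Z]=w(\Gamma)_Z$. At a divisorial step $S\subset Y$ it is given by $(v,n)_S=(v_Y-n[S])|_S$.

**(T2)** There is a $\mathbb C$-linear injection $\mathbb C(Z)\to\mathbb C(X)$, written $g\mapsto\tilde g$, such that $w(\operatorname{div}\tilde g)=0$ and $(\operatorname{div}\tilde g)_Z=\operatorname{div}g$ for all $g\neq0$.

Indeed, at each divisorial step $S\subset Y$, choose a $\mathbb C$-linear section of the residue map $\mathcal O_{Y,S}\to\mathbb C(S)$. It sends nonzero elements to units. Now compose these sections.

**(T3)** Every vector of $\mathbb R^r$ is $\nu(\Gamma)$ for some $\Gamma\sim_{\mathbb R}0$.

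Indeed, at the $i$-th divisorial step $S\subset Y$, lift a uniformiser of $\mathcal O_{Y,S}$ to $X$ by (T2) for the chain ending at $Y$. The vector $\nu$ of its divisor has $i$-th entry $1$ and earlier entries $0$. These vectors form a basis.

Call $f\in\mathbb C(X)^*$ *neutral* if $\operatorname{div}f$ has weight $0$ and trace $0$.

### Stages

**Definition.** A *stage* consists of a chain ending at $Z$, a subsequence of $(D_k)$ along which $w(D_k)$ converges to some $\xi\in V$, a divisor $B$ on $Z$, a real number $a>0$, and an open ball $U\subset V$ centred at $a\xi$, such that:

* **(S1)** $u_Z-[K_Z+B]$ is ample for all $u\in U$.
* **(S2)** There is a klt divisor $\bar B$ on $Z$ with $B-aD_{k,Z}\le\bar B$ for all $k\gg0$.
* **(S3)** If $\Gamma$ is a divisor on $X$ with $-w(\Gamma)\in U$ and $B+\Gamma_Z$ klt, then $\operatorname{div}f\ge\lfloor\Gamma\rfloor$ for some neutral $f$.

Here $D_{k,Z}$ is the trace of $D_k$. On a point, the zero divisor counts as ample and klt.

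Stages exist. Take $Z=X$, $B=\Delta$, $a=1$, $\bar B=\Delta-N$, and $U$ small. Then (S1) holds because $A$ is ample, and (S2) holds because $D_k\geq N$. In (S3) we may take $f=1$: if $\Delta+\Gamma$ is klt, then $\lfloor\Gamma\rfloor\le0$ because $\Delta\ge0$.

## 4. Proof of Theorem 2

**Fix a stage with $d=\dim Z$ minimal.** Let $\varepsilon$ be the radius of $U$. By (T3), choose a divisor
$$\Xi\sim_{\mathbb R}K_X+A+\Delta\qquad\text{with}\qquad w(\Xi)=\xi .$$
In Steps 1–3 we assume $d>0$. Fix an effective very ample integral divisor $H$ on $Z$. Since $\mathbb C$ is uncountable, we can also fix a point $x\in Z$ outside the supports of $B$ and of all the $D_{k,Z}$.

### Step 1. Multiplicities are bounded

*Let $\Theta\ge0$ be a divisor on $X$ and let $m\ge0$ be real. If $|w(\Theta)-m\xi|<\rho$, then $\operatorname{mult}_x\Theta_Z<d\rho/\varepsilon$.*

After scaling $\Theta$ and $m$, we may assume $\rho=\varepsilon$. Suppose that $\operatorname{mult}_x\Theta_Z\ge d$. We construct a stage of dimension $d-1$, which contradicts minimality.

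*Choice of a divisor $S$.* Let $\pi:Y\to Z$ be a composite of smooth blow-ups, beginning with the blow-up of $x$. Let $E_x\subset Y$ be the strict transform of the first exceptional divisor; if $d=1$, then $E_x=x$. Choose $\pi$ so that a reduced snc divisor $\Sigma$ contains $E_x$, the exceptional locus, and the supports of $\pi^*B$ and $\pi^*\Theta_Z$. For $c\in[0,1]$ put
$$a_c=a+cm,\qquad u_c=a_c\xi-c\,w(\Theta)\in U,\qquad B_c=\pi^*(B+c\Theta_Z)-K_{Y/Z}+F .$$
Here $F\ge0$ is exceptional with $-F$ $\pi$-ample. We take it so small that $\pi^*\bar B-K_{Y/Z}+F$ is klt and that the class
$$A_c:=a_c\xi_Y-[K_Y+B_c]=\pi^*\big((u_c)_Z-[K_Z+B]\big)-[F]$$
is ample for $c=0,1$. This is possible by (S1). Then $A_c$ is ample for all $c\in[0,1]$.

The divisors $D_{k,Y}$ are effective and their classes converge, so their coefficients are bounded. Pass to a subsequence such that $\tau_E=\lim_k\operatorname{coeff}_E D_{k,Y}$ exists for each component $E$ of $\Sigma$. Consider the affine functions
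$$\ell_E(c)=1+a_c\tau_E-\operatorname{coeff}_EB_c .$$
By (S2) and the choice of $F$, all $\ell_E(0)$ are positive. By the choice of $x$,
$$\ell_{E_x}(1)\le 1-\big(\operatorname{mult}_x\Theta_Z-(d-1)\big)\le0 .$$
Let $c_0\in(0,1]$ be the first value at which one of these functions, say $\ell_S$, vanishes. Fix $c\in(0,c_0)$ close to $c_0$. Then
$$\ell_E(c)>0\ \text{ for all }E,\qquad\text{and}\qquad A_c-\ell_S(c)[S]\ \text{ is ample.}\tag{1}$$

*The new stage.* Extend the chain by $Y$ and then $S$. The new weights lie in $V\times\mathbb R$, and those of the $D_k$ converge to $\xi'=(\xi,\tau_S)$. Write $B_c=bS+B^\circ$, where $S$ is not a component of $B^\circ$. Put $B'=B^\circ|_S$ and $a'=a_c$. Consider these open conditions on $(v,n)\in V\times\mathbb R$:
$$v-c\,w(\Theta)\in U,\qquad b-n<1,\qquad v_Y-n[S]-[K_Y+S+B^\circ]\ \text{ is ample.}\tag{2}$$
At the point $a'\xi'$ they say that $u_c\in U$, that $\ell_S(c)>0$, and that $A_c-\ell_S(c)[S]$ is ample. So they hold on a ball $U'$ centred at $a'\xi'$. We check the three axioms.

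(S1) follows by restricting the last condition of (2) to $S$.

For (S2), choose $0<\eta<\min_E\ell_E(c)$. For $k\gg0$, the coefficients of $B_c-a_cD_{k,Y}$ are at most $1-\eta$ along $\Sigma$, and at most $0$ elsewhere. Deleting $S$ and restricting gives
$$B'-a'D_{k,S}\le(1-\eta)(\Sigma-S)|_S,$$
and the right side is klt.

For (S3), let $\Gamma$ be a divisor on $X$ whose new weight is $-(v,n)$ with $(v,n)\in U'$, and suppose that $B'+\Gamma_S$ is klt. The divisor $\Phi=B^\circ+\Gamma_Y+nS$ does not have $S$ as a component, and $\Phi|_S=B'+\Gamma_S$. By (2), $-(K_Y+S+\Phi)$ is ample. Lemma 4 with $\beta=b-n$ gives $g\in\mathbb C(Y)=\mathbb C(Z)$ with $g|_S=1$ such that
$$(b-n)S+\Phi-\operatorname{div}g=B_c+\Gamma_Y-\operatorname{div}g$$
is klt. Since $F\ge0$, the divisor $B+c\Theta_Z+\Gamma_Z-\operatorname{div}g$ on $Z$ is klt.

By the first condition of (2), property (S3) of the old stage now applies to $\Gamma+c\Theta-\operatorname{div}\tilde g$. It gives $f$, neutral for the old chain, with
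$$\operatorname{div}(f\tilde g)\ge\lfloor\Gamma+c\Theta\rfloor\ge\lfloor\Gamma\rfloor .$$
Since $g|_S=1$, the function $f\tilde g$ is neutral for the new chain. This proves (S3) and completes Step 1.

### Step 2. Fractional parts are bounded

*There is a constant $C$ such that $\|\{D_Z\}\|\le C$ whenever $D\ge0$ is a divisor on $X$ and $|w(D)-m\xi|<\varepsilon$ for some real $m\ge0$.*

In this step, "bounded" means bounded independently of $D$ and $m$. Put
$$\Gamma=D-(a+m)\Xi,\qquad\Phi=B+\Gamma_Z .$$
Then $-w(\Gamma)\in U$. So $[\Phi]$ is bounded, and $-(K_Z+\Phi)$ is ample by (S1). By (F3), the Hilbert polynomial $Q(j)=\chi(Z,\mathcal J(\Phi-jH))$ equals $h^0(Z,\mathcal J(\Phi-jH))$ for $j\ge0$. We first bound $Q(j)$ for $0\le j\le d$.

The space $H^0(Z,\mathcal O_Z(2dH))$ is finite dimensional and $h\mapsto\tilde h$ is linear. So there is a fixed integral divisor $G\ge0$ on $X$ with $\operatorname{div}\tilde h\ge-G$ for all nonzero $h$ in this space. Put $L=\lceil(a+m)\Xi\rceil+G$. Then $|w(L)-m\xi|<\rho$ for a constant $\rho$ independent of $m$.

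Let $0\le j\le d$ and let $g$ be a nonzero section of $\mathcal J(\Phi-jH)$. Then $\Phi-jH-\operatorname{div}g$ is klt. Adding one half of a general member $2jH+\operatorname{div}h$ of $|2jH|$, we find that $\Phi-\operatorname{div}g+\frac12\operatorname{div}h$ is klt. Apply (S3) to $\Gamma-\operatorname{div}\tilde g+\frac12\operatorname{div}\tilde h$. We get a neutral $f$ with
$$\operatorname{div}(f\tilde g)\ge\lfloor\Gamma+\tfrac12\operatorname{div}\tilde h\rfloor\ge-L .$$
So $\Theta=L+\operatorname{div}(f\tilde g)$ is effective, with weight $w(L)$ and trace $L_Z+\operatorname{div}g$. Thus $g$ is a section of $\mathcal O_Z(L_Z)$, and by Step 1 it vanishes to order less than $d\rho/\varepsilon$ at $x$. This holds for every $g\neq0$. Hence $H^0(Z,\mathcal J(\Phi-jH))$ injects into a space of jets of fixed order at $x$, and $Q(j)$ is bounded.

Since $Q$ has degree $d$ and $Q(0),\dots,Q(d)$ are bounded, all coefficients of $Q$ are bounded. By (F2) and Riemann–Roch, the coefficient of $j^{d-1}$ is
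$$\frac{1}{(d-1)!}\Big(-\lfloor\Phi\rfloor-\tfrac12K_Z\Big)\cdot H^{d-1}.$$
As $[\Phi]$ is bounded, so is $\|\{\Phi\}\|=(\Phi-\lfloor\Phi\rfloor)\cdot H^{d-1}$. Finally, $\{D_Z\}$ and $\{\Phi\}$ differ only along the finitely many components of $B$ and $\Xi_Z$, and there by less than $1$. This completes Step 2.

### Step 3. The traces have boundedly many significant components

*After passing to a subsequence, there are real numbers $\alpha_1,\dots,\alpha_q$ and prime divisors $P_{k,i}$ on $Z$ with*
$$\sum_{i=1}^q\|P_{k,i}\|\le4C,\qquad \Big\|D_{k,Z}-\sum_{i=1}^q\alpha_iP_{k,i}\Big\|\to0.\tag{3}$$

Choose $T_k\to\infty$ with $T_k|w(D_k)-\xi|<\varepsilon$. By Step 2, $\|\{tD_{k,Z}\}\|\le C$ for all $t\in[0,T_k]$. For $\alpha\geq0$, the mean of $\{t\alpha\}$ over $t\in[0,T]$ is at least $\frac14\min(T\alpha,1)$. Averaging over $t$ therefore gives
$$\sum_P\min\big(T_k\operatorname{coeff}_PD_{k,Z},\,1\big)\,\|P\|\le4C,$$
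where $P$ runs over the prime divisors of $Z$.

So the components with coefficient at least $1/T_k$ have total degree at most $4C$, and the remaining part of $D_{k,Z}$ has norm at most $4C/T_k$. Pass to a subsequence along which the number of the former components is constant and their coefficients, which are bounded, converge. This gives (3).

### Step 4. Rounding

We now allow $d=0$, in which case we put $q=0$. Write $\Xi=\sum_{j=1}^p y_jG_j$ with the $G_j$ prime.

**Claim.** *There is $\delta>0$ with the following property. If $(l,n)\in\mathbb Z^p\times\mathbb Z^q$ and $t>a$ satisfy $|(l,n)-t(y,\alpha)|<\delta$, then $L=\sum l_jG_j$ is linearly equivalent to an effective divisor.*

By Lemma 5, $\Xi$ is a nonnegative combination of such divisors $L$. So the claim implies Theorem 2.

Below, the constants in $O(\delta)$ do not depend on $t,l,n,k$, and $o(1)$ refers to $k\to\infty$ with $t,l,n$ fixed. We take $\delta$ small, and then, given $t,l,n$, we take $k$ large. Put
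$$\Gamma=(t-a)D_k-L,\qquad\Phi=B+\Gamma_Z .$$
Then
$$-w(\Gamma)-a\xi=w(L-t\Xi)-(t-a)\big(w(D_k)-\xi\big)=O(\delta)+o(1).$$
So $-w(\Gamma)\in U$, and $-(K_Z+\Phi)$ is ample.

It suffices to find a nonzero section $g$ of $\mathcal J(\Phi)$. For then (S3), applied to $\Gamma-\operatorname{div}\tilde g$, gives $\operatorname{div}(f\tilde g)\ge\lfloor\Gamma\rfloor\ge-L$.

If $d=0$, take $g=1$. Otherwise put $P=\sum n_iP_{k,i}$. By (3), $\|tD_{k,Z}-P\|=O(\delta)+o(1)$. This has two consequences. First, by (S2) and Lemma 3 applied to $\bar B$, the divisor
$$\Phi':=\Phi+L_Z-P=(B-aD_{k,Z})+(tD_{k,Z}-P)$$
is klt. So $1$ is a section of $\mathcal J(\Phi')$. Second, by (F4),
$$[L_Z-P]=\big(w(L)-t\,w(D_k)\big)_Z+[tD_{k,Z}-P]=O(\delta)+o(1).$$
Classes of integral divisors form a lattice, so the integral divisor $L_Z-P$ is numerically trivial.

Thus $\mathcal J(\Phi)$ and $\mathcal J(\Phi')$ differ by a numerically trivial line bundle. By Riemann–Roch they have the same Euler characteristic, and (F3) applies to both. Therefore
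$$h^0(\mathcal J(\Phi))=\chi(\mathcal J(\Phi))=\chi(\mathcal J(\Phi'))=h^0(\mathcal J(\Phi'))\ge1 .$$
This proves the claim and Theorem 2. ∎

## 5. Proof of Theorem 1

The translation from currents to divisors follows [Pă, §1.C]. It uses three classical facts, for which [De2] is a general reference.

**(A1)** (Demailly's regularisation [De1], followed by resolution.) Let $\Omega$ be a Kähler current on $X$. There are a Kähler current $\Omega'$ in the same class, with $\varphi_{\Omega'}\ge\varphi_\Omega-O(1)$ locally, and a composite of smooth blow-ups $\mu:Y\to X$, such that $\mu^*\Omega'=F+R$. Here $F$ is an effective divisor with snc support, and $R$ is a closed positive current with locally bounded potentials whose class is nef and big.

**(A2)** (Siu [Si1], Skoda [Sk].) Subtracting from a closed positive $(1,1)$-current finitely many distinct prime divisors, each weighted by the generic Lelong number along it, leaves a positive current. Its Lelong number is zero at a very general point of each of these divisors. If a plurisubharmonic function $\psi$ has Lelong number zero at a point, then for each $\lambda>0$ the function $e^{-\lambda\psi}$ is integrable near that point.

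**(A3)** A class in $\mathrm{NS}_{\mathbb R}=N^1_{\mathbb R}$ that contains a closed positive current is a limit of classes of effective divisors.

We first reduce to $\varepsilon_0>0$. If $\varepsilon_0=0$, replace $\Omega$ by $(1-s)\Omega+s\theta_0$, where $\theta_0\in\theta$ is a smooth form and $s>0$ is small. This is still a Kähler current. The hypothesis now holds with exponent $p=1/(1-s)$, because $p\varphi_T-\varphi_\Omega\le\varphi_T-\varphi_\Omega+O(1)$ locally.

So let $p=1+\varepsilon_0>1$. Apply (A1). The integrability hypothesis remains true for $\Omega'$. For each component $E$ of $F$, let $f_E$ and $k_E$ be its coefficients in $F$ and $K_{Y/X}$, and let $\tau_E$ be the generic Lelong number of $\mu^*T$ along $E$.

Near a very general point of $E=\{z=0\}$ we have $\varphi_T\circ\mu=\tau_E\log|z|^2+\psi$, where $\psi$ is plurisubharmonic with Lelong number zero at that point. By change of variables, $|z|^{2\gamma}e^{p\psi}$ is integrable there, where $\gamma=p(\tau_E-f_E)+k_E$. By Hölder's inequality and (A2),
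$$|z|^{2s\gamma}=\big(|z|^{2\gamma}e^{p\psi}\big)^s\,e^{-sp\psi}$$
is integrable near the point for each $s\in(0,1)$. Hence $\gamma\ge-1$, that is,
$$f_E-\tau_E\le(1+k_E)/p<1+k_E .$$

Put $N=K_{Y/X}+\sum_E\tau_EE\ge0$. The positive part of $F-N$ has snc support and coefficients $<1$, so $F-N$ is klt. The class $\mu^*\theta-[F]$ is nef and big. By Kodaira's lemma it equals $[A+F']$, with $A$ ample and $F'\ge0$ so small that $F+F'-N$ is klt.

Put $\Delta=F+F'$. The class of $K_Y+A+\Delta-N$ contains the positive current $\mu^*T-\sum\tau_EE$, so it is pseudoeffective by (A3). By Theorem 2, the class $[K_Y+A+\Delta]=c_1(K_Y)+\mu^*\theta$ contains an effective divisor. Its pushforward to $X$ is an effective divisor in $c_1(K_X)+\theta$. ∎

## References

[AS] U. Angehrn, Y.-T. Siu, *Effective freeness and point separation for adjoint bundles*, Invent. Math. 122 (1995).

[BCHM] C. Birkar, P. Cascini, C. Hacon, J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. 23 (2010), 405–468.

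[BP] C. Birkar, M. Păun, *Minimal models, flips and finite generation: a tribute to V. V. Shokurov and Y.-T. Siu*, arXiv:0904.2936.

[CL] P. Cascini, V. Lazić, *New outlook on the Minimal Model Program, I*, Duke Math. J. 161 (2012); arXiv:1009.3188.

[De1] J.-P. Demailly, *Regularization of closed positive currents and intersection theory*, J. Algebraic Geom. 1 (1992), 361–409.

[De2] J.-P. Demailly, *Analytic Methods in Algebraic Geometry*, International Press, 2012.

[La] V. Lazić, *Adjoint rings are finitely generated*, arXiv:0905.2707.

[Laz] R. Lazarsfeld, *Positivity in Algebraic Geometry I, II*, Springer, 2004.

[LM] R. Lazarsfeld, M. Mustaţă, *Convex bodies associated to linear series*, Ann. Sci. Éc. Norm. Supér. 42 (2009).

[Na] N. Nakayama, *Zariski-decomposition and abundance*, MSJ Memoirs 14, 2004.

[OAI] OpenAI, *Log abundance in characteristic zero*, preprint, 24 September 2026, github.com/openai/math.

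[Pă] M. Păun, *Relative critical exponents, non-vanishing and metrics with minimal singularities*, Invent. Math. 187 (2012); arXiv:0807.3109. Citations refer to the July 2008 version.

[Sh1] V. V. Shokurov, *A nonvanishing theorem*, Izv. Akad. Nauk SSSR Ser. Mat. 49 (1985).

[Sh2] V. V. Shokurov, *Prelimiting flips*, Proc. Steklov Inst. Math. 240 (2003).

[Si1] Y.-T. Siu, *Analyticity of sets associated to Lelong numbers and the extension of closed positive currents*, Invent. Math. 27 (1974), 53–156.

[Si2] Y.-T. Siu, *A general non-vanishing theorem and an analytic proof of the finite generation of the canonical ring*, arXiv:math/0610740.

[Sk] H. Skoda, *Sous-ensembles analytiques d'ordre fini ou infini dans $\mathbb C^n$*, Bull. Soc. Math. France 100 (1972), 353–408.
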